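# Every dimension has a cellular automaton that is weakly factor universal up to powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $d\ge1$ there is a $d$-dimensional cellular automaton $U_d$ such that every $d$-dimensional cellular automaton with a fixed point is a topological factor of all sufficiently high powers of $U_d$. The factor maps are defined on the whole configuration space and need not commute with the shift. We also prove that neither the powers nor the bound on the dimension can be dispensed with, even for reversible automata with a quiescent state. This answers Hochman's question on universal cellular automata for automata with a fixed point, to which the recent obstruction of Gwóźdź does not apply.

The construction decodes a configuration along a cone in space-time. The cone is steep enough that every defect has been walled off before it can affect the simulation. The impossibility results come from a new invariant, the closing rate, which does not increase under factor maps and is finite in every dimension.

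## 1 Introduction

Cellular automata were introduced as a medium in which to build machines, and since the work of Hedlund [6] they have also been studied as topological dynamical systems. Each point of view has its own way of saying that one automaton contains another. The first leads to *intrinsic universality*: a single automaton, started on suitably prepared configurations, reproduces any other up to a rescaling of space and time [3]. The second leads to *factors*: $F$ is a factor of $G$ if there is a continuous surjection $\pi$ with $\pi\circ G=F\circ\pi$.

This paper concerns universality with respect to factors. An intrinsically universal automaton has to behave well only on its prepared configurations, and its column factors can be very simple [4]. A factor map has to interpret *every* orbit of $G$, however badly formed, as an exact orbit of $F$.

Hochman [7] asked whether some cellular automaton has every cellular automaton as a factor. He observed that no one-dimensional automaton does, because its entropy is finite. In higher dimensions entropy can be infinite, and the argument fails. Gwóźdź [5] recently gave a negative answer to the question as literally posed: every automaton has a periodic point, so none factors onto the clocks $x\mapsto x+1 \pmod q$ for all $q$. This obstruction says nothing about automata with a fixed point. These include every automaton with a quiescent state, and some power of every automaton.

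We show that, for automata with a fixed point, universality holds up to powers within each dimension, and that both qualifications are necessary.

Our universal automaton has three parts. The *wall* turns an arbitrary pattern of defects into the boundary of a cube. The *broadcast* sends a periodic stream of instructions from a corner of this cube to all of its cells, overwriting the instructions they held. The *program* carried by the stream folds a torus into the cube and runs the simulated automaton on it.

The negative results rest on the *closing rate*. This invariant measures how short an eventually periodic continuation one can find for a given finite observation of an orbit. One consequence is that dimension is visible in the topological dynamics alone: for each $d$, some $(d+1)$-dimensional automaton is not a factor of, and hence not conjugate to, any $d$-dimensional automaton. Entropy gives this only for $d=1$.

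The closest earlier positive results are the following two. Hochman [7] constructed a three-dimensional automaton whose limit set, after the removal of a fixed point and its basin, factors onto the natural extension of every cellular automaton. Our negative results show that nothing so general holds on a whole configuration space. Boyer and Theyssier [2] studied factor maps between powers of automata that are also local, meaning that they respect the shift up to rescaling. They constructed a one-dimensional automaton that is universal for the automata with a persistent state. We need no persistent state and work in every dimension, but our maps are not local, and we do not address their question about local maps. Maps that need not commute with the shift are called *weak* by Jalonen and Kari [8].

On the side of invariants, the entropy rate of Blanchard and Tisseur [1] is finite for multidimensional automata, but its invariance is proved for conjugacies that commute with the shift. Sablik and Theyssier [15] exhibited dynamical behavior that occurs in dimension two and not in dimension one. The standard devices that we use are credited where they appear.

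## 2 Cellular automata and their factors

Write $\mathbb N=\{0,1,\dots\}$ and $[d]=\{1,\dots,d\}$. For $v\in\mathbb Z^d$ let $|v|=\max_i|v_i|$. The unit vectors are $e_1,\dots,e_d$, and $e_S=\sum_{i\in S}e_i$ for $S\subseteq[d]$.

A *$d$-dimensional cellular automaton* with finite alphabet $A$ and radius $r$ is a map $F:A^{\mathbb Z^d}\to A^{\mathbb Z^d}$ such that $F(x)(v)$ is a fixed function of $(x(v+\delta))_{|\delta|\le r}$. It is *reversible* if it is bijective. A state is *quiescent* if the constant configuration in that state is a fixed point. The *powers* of $F$ are the automata $F^k$ with $k\ge1$.

Configuration spaces carry the product topology. An automaton $F$ is a *factor* of an automaton $G$, possibly of another dimension, if there is a continuous surjection $\pi$ from the configurations of $G$ onto those of $F$ with $\pi\circ G=F\circ\pi$.

Two reductions will simplify the construction. First, an automaton $F$ of dimension $d'<d$ is a factor of the $d$-dimensional automaton that applies $F$ independently on each parallel copy of $\mathbb Z^{d'}$. The latter has a fixed point if $F$ does. Second, grouping cells into cubes of side $r$ conjugates an automaton of radius $r\ge1$ to one of radius $1$.

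## 3 Main results

**Theorem 3.1.** *For every $d\ge1$ there is a $d$-dimensional cellular automaton $U_d$ such that the following are equivalent for every cellular automaton $F$ of dimension at most $d$.*

1. *$F$ has a fixed point.*
2. *$F$ is a factor of $U_d^k$ for all sufficiently large $k$.*
3. *$F$ is a factor of some power of $U_d$.*

**Theorem 3.2.** *For every $d\ge1$ there is a reversible $d$-dimensional cellular automaton $R_d$ with a quiescent state that has the following properties.*

1. *No power of $R_d$ is a factor of a cellular automaton of dimension less than $d$.*
2. *If $R_d^j$ is a factor of a $d$-dimensional cellular automaton with alphabet $B$ and radius $r$, then $j\le4r\,(d!\log_2|B|)^{1/d}$.*

Thus no $d$-dimensional automaton has all $d$-dimensional automata with a quiescent state as factors. No automaton at all is universal across dimensions, even when powers are allowed on both sides. Both statements remain true if only reversible factors are required.

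Write $F\preceq G$ if some power of $F$ is a factor of some power of $G$. This relation is transitive.

**Corollary 3.3.** *The chain $U_1\preceq U_2\preceq\cdots$ is strictly increasing, and every cellular automaton of dimension at most $d$ lies below $U_d$.*

*Proof.* An automaton maps the finite set of constant configurations to itself, so one of its powers has a fixed point. Theorem 3.1 now gives the second statement. In particular $U_d\preceq U_{d+1}$ and $R_{d+1}\preceq U_{d+1}$, whereas $R_{d+1}\not\preceq U_d$ by Theorem 3.2. ∎

Sections 4–9 prove Theorem 3.1. There we write $U=U_d$, and $F$ denotes a $d$-dimensional automaton of radius $1$ with alphabet $A$. Sections 10 and 11 prove Theorem 3.2. We leave open whether a reversible automaton can play the role of $U_d$ for all reversible $F$.

## 4 High-level description of construction

### 4.1 The problem of interpreting every configuration

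Suppose that a finite pattern near the origin describes $F$, and that this pattern can be neither created nor destroyed. Configurations without it can be mapped to the fixed point of $F$. For the factor map to be onto, the configurations with it must be able to simulate $F$ on arbitrarily large regions.

Now suppose that such a region contains a defect at a large distance $n$ from the origin. The simulation cannot give up, since the simulated orbit need not lead to the fixed point. It cannot accept arbitrary input from the defect, since the resulting history need not occur in any orbit of $F$. It could confine itself to a smaller cube, treated as a torus, because $F$ preserves spatially periodic configurations.

However, the entire boundary of the cube must then be closed from the first simulated step onward. Closing it later would splice two different orbits of $F$ together. News of the defect needs time proportional to $n$ to travel around that boundary, while one simulated step must take a time independent of $n$.

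### 4.2 Basic protocol

We let the simulation start later at cells farther from the origin. Put
$$\Lambda=2d.$$
At time $s$, the *local time* of the cell $v$ is $s-\Lambda|v|$. The factor map reads each cell at its local time $0$. This is a continuous operation, and it commutes with the dynamics because all local times advance together.

A cell at distance $n$ thus has $\Lambda n$ steps in which nothing it does to its data matters. This is long enough for the wall to close and for the broadcast to reach the cell. From local time $0$ onward, the cells inside the wall execute the intended program exactly.

## 5 Cell layout

### 5.1 Shells and labels

The $n$th *shell* is $\{v\in\mathbb N^d:|v|=n\}$. Let $Q_n=\{0,\dots,n-1\}^d$ be the union of the shells before it, and let $Q_\infty=\mathbb N^d$. The *correct label* of $v\in\mathbb N^d$ is
$$\lambda(v)=(Z,M),\qquad Z=\{i:v_i=0\},\quad M=\{i:v_i=|v|\}.$$

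For any cell $v\in\mathbb Z^d$ that carries a label $(Z,M)$, correct or not, we use the following terms.

- The cell is a *root* if $Z=[d]$. Otherwise its *parent* is $v-e_M$.
- Its *children* are the cells $v+e_S$ with $\emptyset\ne S\subseteq M$. It *expects* the child $v+e_S$ to have the label $(Z\setminus S,S)$.
- Its *lateral neighbors* are the cells $v+e_i$ with $i\notin M$, and the cells $v-e_i$ with $i\notin Z$ and $M\ne\{i\}$.

Suppose that $v$ lies in shell $n$ and has its correct label. Then $v$ is a root only if $v=0$, and otherwise its parent lies in shell $n-1$. Its lateral neighbors are exactly its lattice neighbors in shell $n$. Its children lie in shell $n+1$, and it expects them to have their correct labels. If all labels in shell $n$ are correct, every cell of shell $n+1$ is a child of a cell of shell $n$, namely the one obtained by lowering its maximal coordinates by one.

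### 5.2 Gates and programs

A *gate* is a function that computes a new bit for a cell $v$ from its own bit and from values in $\{0,1,\#\}$ at the cells $v+\delta$ with $|\delta|=1$ and $\delta_1\neq0$. There are finitely many gates. The *idle* gate returns the cell's own bit. A *signal* is a pair consisting of a gate and a *mask bit*.

A *program* of modulus $m\ge2$ is a finite sequence $P=((j_1,f_1),\dots,(j_N,f_N))$ of *operations*, where $j_a\in\mathbb Z/m\mathbb Z$ and $f_a$ is a gate. The operation $(j,f)$ acts on $\{0,1\}^{Q_n}$ by applying $f$ at every $v\in Q_n$ with $v_1\equiv j\pmod m$. Cells outside $Q_n$ are read as $\#$. Performing the operations in order gives a map
$$P_n:\{0,1\}^{Q_n}\to\{0,1\}^{Q_n}.$$

### 5.3 States and transitions

A cell of $U$ is either *blank* or holds the following registers:

- a label $(Z,M)$ with $Z,M\subseteq[d]$ and $M\ne\emptyset$, and a *turn bit*;
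- a status, `alive` or `dead`;
- two *loop registers* `out` and `back`, each holding a signal;
- a *current signal*, and a record of its previous $\Lambda-1$ current signals;
- a *data bit*.

The current signal of a root is, by definition, the content of its register `out`. Blank cells, labels and turn bits never change. A blank cell has no label, and reading any other register of it returns a fixed default value. A nonblank cell $v$ with label $(Z,M)$ is updated by the following rules, applied simultaneously.

**(W)** The cell becomes `dead` if one of its children lacks the expected label or one of its lateral neighbors is `dead`. A `dead` cell stays `dead`.

**(L)** The new $\mathtt{out}(v)$ is $\mathtt{back}(v)$ if $1\in Z$, and $\mathtt{out}(v-e_1)$ otherwise. The new $\mathtt{back}(v)$ is $\mathtt{out}(v)$ if the turn bit is $1$, and $\mathtt{back}(v+e_1)$ otherwise.

**(B)** The record of past signals is shifted by one step. If $v$ is not a root, its gate at time $s$ is its parent's gate at time $s-\Lambda$. Its mask bit at time $s$ is its parent's mask bit at time $s-\Lambda+1$ if $1\in M$, and at time $s-\Lambda$ otherwise. The parent stores these values at time $s-1$. Signals at negative times are those in the initial record.

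**(D)** If the current mask bit is $1$, the cell applies its current gate to the data bits. It reads $v+\delta$ as $\#$ if $v+\delta$ is `dead`, or if $\delta_i=-1$ for some $i\in Z$. If the mask bit is $0$, the data bit is unchanged.

This defines an automaton $U$ of radius $1$ that depends only on $d$.

### 5.4 The wall radius and the slice

A configuration $x$ is *rooted* if the origin has its correct label. For rooted $x$, let $n(x)$ be the least $n$ such that some cell of shell $n$ is `dead` or some cell of shell $n+1$ lacks its correct label. Put $n(x)=\infty$ if there is no such $n$. Note that the condition $n(x)\ge j$ depends on only finitely many cells.

The *slice* of $x$ is the pattern $y(x)\in\{0,1\}^{Q_{n(x)}}$ given by
$$y(x)(v)=\text{the data bit of }v\text{ in }U^{\Lambda|v|}(x).$$

## 6 Correctness of construction

The argument uses one lemma for each part of the construction. They are proved in Sections 7, 8 and 9.

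**Lemma 6.1 (wall).** *Let $x$ be rooted and let $n=n(x)$. Then $n(Ux)=n$. Every cell of $Q_n$ has its correct label and is `alive` at all times. If $1\le n<\infty$, every cell of shell $n$ is `dead` at all times $s\ge\Lambda n$.*

**Lemma 6.2 (broadcast).** *Let $P$ be a program of modulus $m$ with $N\ge1$ operations, and let $k\ge N(\Lambda+m)$. There is a clopen set $C$ of rooted configurations, all with $n(x)\ge m$, such that*

1. *$x\in C$ if and only if $U^kx\in C$;*
2. *$y(U^kx)=P_{n(x)}(y(x))$ for every $x\in C$;*
3. *every element of $\{0,1\}^{\mathbb N^d}$ is the slice of some $x\in C$ with $n(x)=\infty$.*

**Lemma 6.3 (program).** *There are a nonempty program $P$ of some modulus $m$ and maps $\Phi_n:\{0,1\}^{Q_n}\to A^{\mathbb Z^d}$, for $m\le n\le\infty$, such that*

1. *$\Phi_n\circ P_n=F\circ\Phi_n$;*
2. *$\Phi_\infty$ is onto;*
3. *for each $u\in\mathbb Z^d$ and all $n\ge m(|u|+1)$, the symbol $\Phi_n(y)(u)$ is a function of the restriction of $y$ to $Q_{m(|u|+1)}$, and this function does not depend on $n$.*

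*Proof of Theorem 3.1.* Clearly (2) implies (3). The blank configuration is fixed by $U$, so (3) implies (1).

Assume (1). By the reductions of Section 2 we may suppose that $F$ has dimension $d$ and radius $1$. Let $z_0$ be a fixed point of $F$. Take $P$ and $\Phi_n$ from Lemma 6.3, let $k\ge N(\Lambda+m)$, and take $C$ from Lemma 6.2. Define
$$\pi(x)=\begin{cases}\Phi_{n(x)}(y(x))&\text{if }x\in C,\\ z_0&\text{if }x\notin C.\end{cases}$$

**Claim 1: $\pi\circ U^k=F\circ\pi$.** If $x\notin C$, then $U^kx\notin C$, and both sides equal $z_0$. If $x\in C$ and $n=n(x)$, then $U^kx\in C$ and $n(U^kx)=n$. Hence
$$\pi(U^kx)=\Phi_n(P_n(y(x)))=F(\Phi_n(y(x)))=F(\pi(x)).$$

**Claim 2: $\pi$ is continuous.** Fix $u\in\mathbb Z^d$ and put $j=m(|u|+1)$. Partition $C$ into finitely many clopen sets according to the value of $\min(n(x),j)$. By Lemma 6.3(3), on each of these sets $\pi(x)(u)$ is a fixed function of finitely many bits of $y(x)$. Each such bit depends on finitely many cells of $x$. On the clopen complement of $C$, the map $\pi$ is constant.

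**Claim 3: $\pi$ is onto.** This follows from Lemma 6.2(3) and Lemma 6.3(2). ∎

## 7 The wall

*Proof of Lemma 6.1.* By the definition of $n$, every $v\in\mathbb N^d$ with $|v|\le n$ has its correct label. The children and lateral neighbors of these cells are therefore as described in Section 5.1.

Let $j<n$. Initially no cell of shell $j$ is `dead`. All children of its cells have the expected labels, and all their lateral neighbors lie in shell $j$. By induction on time, rule (W) never kills a cell of shell $j$.

Suppose that $n<\infty$. Some cell of shell $n$ is either `dead` initially or has a child without the expected label. In both cases it is `dead` at time $1$. Every cell of shell $n$ is joined to $(n,\dots,n)$ by at most $(d-1)n$ lateral steps, obtained by raising the nonmaximal coordinates. Hence the whole shell is `dead` from time $1+2(d-1)n$ onward. For $n\ge1$ this time is at most $\Lambda n$.

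Finally, $Ux$ has the same labels as $x$ and no `dead` cell in $Q_n$. If $n<\infty$, it has a `dead` cell in shell $n$. Thus $n(Ux)=n$. ∎

## 8 The broadcast

This section proves Lemma 6.2. Replacing an instantaneous broadcast by a delayed one is an instance of retiming in the sense of Leiserson and Saxe [12].

### 8.1 Schedules

A *schedule* is a sequence of signals $(I_\tau,\mu_\tau)_{\tau\ge0}$ of period $2mk$ for which there is a residue $c$ modulo $m$ with the following properties.

- The mask bit $\mu_\tau$ is $1$ exactly when $\tau\equiv c\pmod m$.
- For every $i\ge0$ there are times $ik+\Lambda\le\tau_1<\dots<\tau_N<(i+1)k$, with consecutive differences greater than $\Lambda$, such that $I_{\tau_a}=f_a$ and $\tau_a+j_a\equiv c\pmod m$. At all other times in $[ik,(i+1)k)$, the gate $I_\tau$ is idle.

Call the times $\tau_a$ *operation times*. Any two of them differ by more than $\Lambda$, even if they lie in different intervals.

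Schedules exist. Choosing each $\tau_a$ as early as possible gives $\tau_N<ik+N(\Lambda+m)\le(i+1)k$. We do this for $0\le i<2m$ and repeat periodically. Shifting by $k$ maps schedules to schedules, and it has finite order on sequences of period $2mk$. So such a sequence is a schedule if and only if its shift by $k$ is one.

### 8.2 The source

Put $\ell=mk$. Let $C_0$ be the set of rooted $x$ with $n(x)\ge\ell$ in which the cells $0,e_1,\dots,(\ell-1)e_1$ have turn bits $0,\dots,0,1$. This set is clopen. By Lemma 6.1, $x\in C_0$ if and only if $Ux\in C_0$.

For $x\in C_0$, rule (L) permutes the $2\ell$ loop registers of these cells in a single cycle. Their initial contents therefore correspond bijectively to the sequences of period $2mk$ that can appear as the current signal at the origin. Let $C$ be the set of $x\in C_0$ for which this sequence is a schedule. Then $C$ is clopen, and part (1) of the lemma follows from Section 8.1.

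### 8.3 Execution

Fix $x\in C$ and put $n=n(x)$. The chain of parents from $v\in Q_n$ to the origin has $|v|$ steps, and exactly $v_1$ of them lower the first coordinate. Applying rule (B) along this chain shows that, at every local time $\tau\ge0$, the cell $v$ has gate $I_\tau$ and mask bit $\mu_{\tau+v_1}$.

So from local time $0$ onward, $v$ can change its data bit only at operation times. At the operation time $\tau_a$, it applies $f_a$ exactly when $\tau_a+v_1\equiv c$, that is, when $v_1\equiv j_a\pmod m$.

For $\tau\ge0$ and $v\in Q_n$, let $y_\tau(v)$ be the data bit of $v$ at its local time $\tau$. Suppose that $v$ applies a gate at the operation time $\tau$, so that $\tau\ge\Lambda$. Let $v'=v+\delta$, with $\delta_1\ne0$, be a cell that it reads. There are three cases.

**Case 1: $v'\notin\mathbb N^d$.** Since the label of $v$ is correct, $v'$ is read as $\#$.

**Case 2: $v'\in\mathbb N^d\setminus Q_n$.** Then $|v'|=n$ and $|v|=n-1$. The actual time is $\tau+\Lambda(n-1)\ge\Lambda n$. By Lemma 6.1, $v'$ is `dead` and is read as $\#$.

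**Case 3: $v'\in Q_n$.** Then $v'$ is `alive`. Its local time is $\tau-\Lambda$, $\tau$ or $\tau+\Lambda$, and in particular is nonnegative. The only operation time in $[\tau-\Lambda,\tau+\Lambda]$ is $\tau$. At that local time $v'$ has mask bit $0$, because $v'_1=v_1\pm1$ and $m\ge2$. Its data bit is therefore constant on this interval, and $v$ reads $y_\tau(v')$.

Hence $y_{\tau+1}$ is obtained from $y_\tau$ by the operation $(j_a,f_a)$ when $\tau=\tau_a$, and $y_{\tau+1}=y_\tau$ otherwise. It follows that $y_k=P_n(y_0)$. Since $y_0=y(x)$ and $y_k=y(U^kx)$, this proves part (2).

For part (3), let $y\in\{0,1\}^{\mathbb N^d}$. Make every $v\in\mathbb N^d$ `alive`, with its correct label and data bit $y(v)$. Set the turn bits as in Section 8.2 and load a schedule into the loop. Make all other stored gates idle, and leave the cells outside $\mathbb N^d$ blank. The resulting configuration $x$ lies in $C$ and has $n(x)=\infty$. By rule (B) and induction on $|v|$, the gate of $v$ is idle at all times before $\Lambda|v|$. Thus $y(x)=y$. ∎

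## 9 The program

This section proves Lemma 6.3.

### 9.1 Folding a torus into a box

We use a $d$-dimensional form of the conveyor belts of Kim and Roush [10]. For $1\le l\le\infty$, define $\varphi_l:\mathbb Z\to[0,l)\times\{\pm1\}$ by
$$\varphi_l(u)=(u,+1)\ \text{ for }0\le u<l,\qquad \varphi_l(u)=(-1-u,-1)\ \text{ for }-l\le u<0,$$
extended with period $2l$ when $l$ is finite. If $\varphi_l(u)=(b,\sigma)$ and $\varepsilon=\pm1$, then
$$\varphi_l(u+\varepsilon)=\begin{cases}(b+\sigma\varepsilon,\ \sigma)&\text{if }0\le b+\sigma\varepsilon<l,\\(b,\ -\sigma)&\text{otherwise.}\end{cases}\tag{1}$$

Fix an integer $w\ge1$ and a surjection from $E=\{0,1\}^w$ onto the set of functions $\{\pm1\}^d\to A$. Let $D=\prod_i[0,l_i)$ be a box in $\mathbb N^d$. For $z\in E^D$, define $\Psi_D(z)\in A^{\mathbb Z^d}$ as follows. Given $u$, write $\varphi_{l_i}(u_i)=(b_i,\sigma_i)$, and let $\Psi_D(z)(u)$ be the value at $\sigma$ of the function encoded by $z(b)$. The map $\Psi_{\mathbb N^d}$ is onto, because $\varphi_\infty$ is a bijection.

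Extend $z$ by $\#$ outside $D$. The values $z(b+\delta)$ with $|\delta|\le1$ show which of the cells $b\pm e_i$ lie in $D$. By (1), these values and $\sigma$ determine $\Psi_D(z)$ on the whole neighborhood of $u$. Hence there is one local rule
$$H:(E\cup\{\#\})^{\{-1,0,1\}^d}\to E$$
whose induced maps $H_D:E^D\to E^D$ satisfy
$$\Psi_D\circ H_D=F\circ\Psi_D\quad\text{for every box }D.\tag{2}$$

### 9.2 Blocks

Let $m$ be a large integer, to be fixed below. For $b\in\mathbb N^d$, *block* $b$ consists of the cells $(mb_1+j,b_2,\dots,b_d)$ with *addresses* $j=0,\dots,m-1$. It is *complete* if it lies in $Q_n$. The complete blocks are indexed by the box
$$D_n=[0,\lfloor n/m\rfloor)\times[0,n)^{d-1},$$
where $D_\infty=\mathbb N^d$. For $y\in\{0,1\}^{Q_n}$, let $z(y)\in E^{D_n}$ list the first $w$ bits of each complete block. We construct a program, independent of $n$, such that
$$z(P_n(y))=H_{D_n}(z(y)).\tag{3}$$

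Each gate below consults at most two other cells, and it outputs $0$ if one of them is read as $\#$.

**Computing within blocks.** Three exclusive-or operations swap the bits at addresses $j$ and $j+1$. So the bits of every complete block can be permuted in any fixed way. One operation writes a constant at an address, or replaces a bit by the NAND of its two neighbors in the block. Any fixed Boolean circuit can therefore be evaluated in all complete blocks at once, using one scratch address for each of its gates.

**Fetching a bit.** Let $j\ne j'$ be addresses and let $\delta=\pm e_i$. We show how to set bit $j'$ of every complete block $b$ to bit $j$ of block $b+\delta$ if that block is complete, and to $0$ otherwise. The other bits of complete blocks will be unchanged. In each case we move the source bit and the target bit to convenient addresses, copy, and then undo the permutation.

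- If $i\ge2$, move the source to address $0$ and the target to address $1$. The target copies the cell at offset $\delta-e_1$.
- If $\delta=-e_1$, move the source to address $m-1$ and the target to address $0$. The target copies the cell at offset $-e_1$.
- If $\delta=e_1$, first move the source to address $m-1$ and the target to address $m-2$. Then swap the addresses $(m-2,m-1),(m-3,m-2),\dots,(0,1)$ in this order. Now the source is at address $0$ and the target at address $m-1$. The target copies the cell at offset $e_1$.

If block $b+\delta$ is complete or disjoint from $Q_n$, the result is as required. The only other possibility is that $\delta=e_1$ and exactly the first $l$ cells of block $b+e_1$ lie in $Q_n$, where $1\le l<m$. In that block, the swap $(l-1,l)$ consults $\#$ and leaves $0$ at address $l-1$. The remaining swaps carry this $0$ to address $0$, so again the result is as required.

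**One step of $H$.** Each block writes a $1$ in a scratch address, forming the record $(1,z(y)(b))$. Then, for $i=1,\dots,d$, each block fetches from its neighbors in the directions $\pm e_i$ all the records that they held after round $i-1$.

Since $D_n$ is a box, after round $d$ each complete block $b$ holds a record for every $\delta\in\{-1,0,1\}^d$. This record is $(1,z(y)(b+\delta))$ if $b+\delta\in D_n$, and it is all zeros otherwise. The block now evaluates a circuit for $H$ and moves the result to its first $w$ addresses.

Every scratch bit that affects the result is written before it is used. The number of addresses needed does not depend on $m$, so we can take $m$ larger than this number. This proves (3).

### 9.3 The decoding maps

Put $\Phi_n(y)=\Psi_{D_n}(z(y))$. Part (1) of Lemma 6.3 follows from (2) and (3). Part (2) holds because $\Psi_{\mathbb N^d}$ and $y\mapsto z(y)$ are onto.

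For part (3), suppose that $n\ge m(|u|+1)$. Every side $l_i$ of $D_n$ is then at least $|u|+1$, so $\varphi_{l_i}(u_i)=\varphi_\infty(u_i)$. The block $b$ from which $\Phi_n(y)(u)$ is read satisfies $|b|\le|u|$, and so it lies in $Q_{m(|u|+1)}$. ∎

## 10 The closing rate

Let $F$ now be any cellular automaton. An *observable* is a continuous map $p$ from its configurations to a finite set. The *trace* of a configuration $x$ is the sequence $(p(F^sx))_{s\ge0}$.

The *size* of a one-sided sequence is the number of its distinct shifts. It is finite exactly when the sequence is eventually periodic. If the size is $S$, then the shifts by $0,\dots,S-1$ are all the shifts. Hence every word that occurs in the sequence has an occurrence starting before position $S$.

Let $c_{F,p}(t)$ be the least $S$ such that every trace agrees, in its first $t$ symbols, with a trace of size at most $S$. This is nondecreasing in $t$. The *closing rate* of $F$ in degree $d$ is
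$$\gamma_d(F)=\sup_p\ \limsup_{t\to\infty}\frac{\log_2c_{F,p}(t)}{t^d}.$$

**Lemma 10.1.**

1. *If $F$ is a factor of $G$, then $\gamma_d(F)\le\gamma_d(G)$.*
2. *$\gamma_d(F^k)=k^d\,\gamma_d(F)$.*
3. *If $G$ has dimension $d$, alphabet $B$ and radius $r$, then $\gamma_d(G)\le(2r)^d\log_2|B|$. If $G$ has dimension less than $d$, then $\gamma_d(G)=0$.*

*Proof.* (1) Let $\pi$ be the factor map. Since $\pi$ is onto, the observables $p$ for $F$ and $p\circ\pi$ for $G$ have the same set of traces.

(2) Keeping every $k$th symbol of a sequence does not increase its size. So $c_{F^k,p}(t)\le c_{F,p}(kt)$, which gives one inequality.

For the other, put $p'=(p,p\circ F,\dots,p\circ F^{k-1})$. The $p'$-trace of $x$ under $F^k$ is its $p$-trace under $F$, cut into words of length $k$. Undoing this cutting multiplies the size by at most $k$. Hence $c_{F,p}(t)\le k\,c_{F^k,p'}(\lceil t/k\rceil)$.

(3) This is a quantitative form of the familiar fact that eventually periodic points are dense. Let $G$ have dimension $d'$, and let $p$ depend on the cells $|v|\le\rho$. The first $t$ symbols of the trace of $x$ depend only on a cube of side $l=2(\rho+rt)+1$. Extend the pattern on this cube periodically. The orbit of the resulting configuration has at most $|B|^{l^{d'}}$ elements, so
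$$\log_2c_{G,p}(t)\le(2\rho+2rt+1)^{d'}\log_2|B|.$$
Both statements follow. ∎

The next section proves the following proposition.

**Proposition 10.2.** *There is a reversible $d$-dimensional cellular automaton $R_d$ with a quiescent state such that $\gamma_d(R_d)\ge1/(2^d\,d!)$.*

*Proof of Theorem 3.2.* If $R_d^j$ is a factor of $G$, then Lemma 10.1 and Proposition 10.2 give $\gamma_d(G)\ge j^d/(2^d\,d!)$. By Lemma 10.1(3), $G$ has dimension at least $d$. If its dimension is exactly $d$, then $j^d\le(4r)^d\,d!\log_2|B|$. ∎

## 11 The reversible counter

We lay a binary counter along a path that fills a cone. Space-filling paths were used in cellular automata by Kari [9], and for questions about entropy by Meyerovitch [13]. We add an alarm whose silence at the origin for $2n+2$ steps certifies about $n^d/d!$ digits of the counter.

### 11.1 The path

Let
$$W=\{u\in\mathbb Z^d:u_1\ge u_2\ge\dots\ge u_d\ge0\},$$
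with the conventions $u_0=u_{d+1}=0$. Call $u_1$ the *depth* of $u$. The *type* $\kappa(u)$ records the parities of $u_1,\dots,u_d$ and which of the equalities $u_i=u_{i+1}$, $1\le i\le d$, hold. Let $K=\kappa(W)$. Only the origin has type $\kappa(0)$.

Put $\xi_j=e_1+\dots+e_j$. The points of $W$ of depth $s$ are exactly the sums of $s$ vectors from $\{\xi_1,\dots,\xi_d\}$. Adding $\xi_j$ flips the first $j$ parities, makes the $j$th equality false, and leaves the rest of the type unchanged. So there are maps $\theta_j:K\to K$ with $\kappa(u+\xi_j)=\theta_j(\kappa(u))$.

Order $W$ lexicographically, with the following directions. The coordinate $u_1$ runs upward from $0$. For $i\ge2$, the coordinate $u_i$ runs from $0$ up to $u_{i-1}$ if $u_{i-1}$ is even, and from $u_{i-1}$ down to $0$ if $u_{i-1}$ is odd. This is a form of the Gray code for compositions [11]. It enumerates $W$ as $w_0=0,w_1,w_2,\dots$, with nondecreasing depth.

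**Observation 11.1.** *The step $w_{j+1}-w_j$ is determined by $\kappa(w_j)$, and it is also determined by $\kappa(w_{j+1})$.*

*Proof.* Write $u=w_j$ and $u'=w_{j+1}$, and let $i$ be the first index at which they differ. Then $u'_i-u_i=\varepsilon$, where $\varepsilon=(-1)^{u_{i-1}}$. The index $i$ is the last one at which $u$ is not at the end of its run. It is also the last one at which $u'$ is not at the start of its run. Either type therefore determines $i$, $\varepsilon$ and the parity of $u_i$.

If $u_i$ is even, then the later coordinates of $u$ all equal $u_i$, and those of $u'$ all equal $u'_i$. The step is then $\varepsilon(e_i+\dots+e_d)$. If $u_i$ is odd, then the later coordinates of both points are $0$, and the step is $\varepsilon e_i$. ∎

Thus each type prescribes an outgoing step, and each type other than $\kappa(0)$ prescribes an incoming step. Let $\nu(s)$ be the index of the first point of depth $s$. Counting the points of smaller depth gives
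$$\nu(s)=\binom{s+d-1}{d}\ge\max\left(s,\ \frac{s^d}{d!}\right).$$

### 11.2 States and transitions

A cell of $R_d$ has a fixed label in $K\cup\{\text{blank}\}$, a *particle bit* $h$, a *rotor* $q\in\mathbb Z/3\mathbb Z$, a *visited bit* $g$, and two *alarm bits* $a$ and $b$. It is *occupied* if $h=1$, and *clean* if $(g,q,h)=(0,0,0)$.

There is a *link* $u\to u'$ if $u'-u$ is both the outgoing step prescribed by the label of $u$ and the incoming step prescribed by the label of $u'$. In any configuration, each cell has at most one outgoing link and at most one incoming link.

A cell $u$ with label $\alpha\in K$ is *faulty* if either of the following holds.

- For some $j$, the label of $u+\xi_j$ is not $\theta_j(\alpha)$.
- We have $g(u)=0$, and the cell reached from $u$ by the outgoing step of $\alpha$ is not clean.

Cells with the blank label are never faulty. One step of $R_d$ consists of the following four stages, in order.

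1. **Alarm.** Let $\eta(u)=1$ if $u$ is faulty or $b(u+\xi_j)=1$ for some $j$, and let $\eta(u)=0$ otherwise. Replace $(a,b)$ by $(b,\ a+\eta\bmod2)$.
2. **Mark.** For each link $u\to u'$ with $h(u)=1$, $q(u)=0$ and $h(u')=g(u')=0$, flip $g(u)$.
3. **Turn.** Add $1$ to the rotor of each occupied cell.
4. **Move.** For each link $u\to u'$ with $q(u)=2$ and $q(u')\ne2$, exchange $h(u)$ and $h(u')$.

Stage 1 is a second-order rule of the kind used to make automata reversible [16]. The new $a$ is the old $b$, which together with the unchanged registers determines $\eta$, and hence the old $a$. Stage 2 is an involution, since it flips visited bits only at occupied cells and reads them only at unoccupied cells. Stage 3 is a bijection. Stage 4 is an involution, since the links involved are disjoint and depend only on labels and rotors.

Thus $R_d$ is reversible. The state with the blank label and all registers zero is quiescent.

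### 11.3 The intended orbit

Let $x^*$ have the label $\kappa(u)$ at each $u\in W$ and the blank label elsewhere. Let all its registers be zero, except that $h(0)=1$. We refer to $w_j$ as cell $j$.

The particle performs a rotor walk [14] on the path. By induction, the cells before the particle have rotor $2$, and the cells after it have rotor $0$ or $1$. At each step the particle turns its rotor. It then moves forward if that rotor is $2$, and backward otherwise. At cell $0$ it stays put in place of moving backward.

Consider an excursion of the particle from cell $0$. It moves forward through the cells with rotor $1$, changes the first rotor $0$ to $1$, and resets the rotors it passed to $0$ on the way back. This adds one to the binary number with digits $q(w_1),q(w_2),\dots$, least significant first. An excursion that turns back at cell $L$ leaves cell $0$ unoccupied for exactly $2L-1$ consecutive times. This gives the following.

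**Observation 11.2.** *For $L\ge1$, the first excursion to reach cell $L$ is the $2^{L-1}$th. The rotor of cell $L$ is never $2$ up to the end of this excursion. The excursion produces the first occurrence of the word $1\,0^{2L-1}\,1$ in the sequence of particle bits at the origin, and this occurrence starts at a position at least $2^{L-1}-1$.*

Next, $g(w_j)=1$ exactly when cell $j$ was occupied at some earlier time. Indeed, on the first visit to cell $j$, its rotor is $0$ and cell $j+1$ is clean, so the bit is set. If the rotor is $0$ on a later visit, then it has passed through $2$. In that case cell $j+1$ has been visited, so $g(w_{j+1})=1$ and nothing is flipped.

In particular, if $g(w_j)=0$ then cell $j+1$ is clean. So no cell is ever faulty in the orbit of $x^*$, and all alarm bits remain zero.

### 11.4 What silence certifies

Let $p$ be the state of the origin, and let $n\ge1$. Let $x$ be any configuration whose trace agrees with that of $x^*$ at times $0,\dots,2n+1$.

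**Claim 1.** *In the orbit of $x$, a cell $u\in W$ of depth $j\le n$ is not faulty at time $j$.*

*Proof.* Write $b_s$ and $\eta_s$ for the values at time $s$, and let $b_{-1}$ be the initial value of $a$. Then
$$b_{s+1}(u)=b_{s-1}(u)+\eta_s(u)\pmod 2\qquad(s\ge0).$$
We show by induction on $j$ that $b_s(u)=0$ for $j-1\le s\le2n+1-j$ whenever $u$ has depth $j$. For $j=0$ this follows from the assumption on the trace.

If it holds at $u$, then $\eta_s(u)=0$ for $j\le s\le2n-j$. At these times $u$ is not faulty, and $b_s(u+\xi_i)=0$ for all $i$. This gives both the claim at $u$ and the inductive hypothesis at depth $j+1$. ∎

The origin of $x$ has label $\kappa(0)$, and labels never change. By Claim 1 and induction on depth, every $u\in W$ of depth at most $n+1$ has label $\kappa(u)$ in $x$. These cells are therefore linked as in $x^*$, and cell $0$ has no incoming link.

**Claim 2.** *For $0\le s\le n$, the orbits of $x$ and $x^*$ have the same values of $(g,q,h)$ at time $s$ on the cells $0,\dots,\nu(s)$.*

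*Proof.* For $s=0$ this follows from the assumption on the trace. Suppose that it holds for some $s<n$.

The particle of $x^*$ moves at most one cell per step, and $\nu(s)\ge s$. So at time $s$ in the orbit of $x^*$, cell $\nu(s)$ has $g=0$ and all later cells are clean. By hypothesis, cell $\nu(s)$ also has $g=0$ in the orbit of $x$. No cell of depth $s$ is faulty at that time, by Claim 1. It follows successively that the cells $\nu(s)+1,\dots,\nu(s+1)$ are clean.

Thus the two orbits agree in $(g,q,h)$ at time $s$ on the cells $0,\dots,\nu(s+1)$. The last of these cells is clean, so neither stage 2 nor stage 4 uses its outgoing link in the next step. The agreement therefore persists at time $s+1$. ∎

*Proof of Proposition 10.2.* Put $L=\nu(n)$. The values $(q,h)$ on the cells $0,\dots,L$ evolve independently of everything else until the rotor of cell $L$ is turned to $2$. By Claim 2 and Observation 11.2, the particle bits at the origin therefore agree for $x$ and $x^*$ until the end of the first excursion to cell $L$.

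In the sequence of these bits for $x$, the word $1\,0^{2L-1}\,1$ occurs, but not before position $2^{L-1}-1$. This sequence has size at least $2^{L-1}$. It is a symbol-by-symbol image of the trace of $x$, so that trace has size at least $2^{L-1}$ too.

Since $x$ was arbitrary subject to the first $2n+2$ symbols of its trace,
$$\log_2c_{R_d,p}(2n+2)\ge L-1\ge\frac{n^d}{d!}-1.$$
Dividing by $(2n+2)^d$ and letting $n\to\infty$ gives $\gamma_d(R_d)\ge1/(2^d\,d!)$. ∎

## References

[1] F. Blanchard and P. Tisseur, *Entropy rate of higher-dimensional cellular automata*, arXiv:1206.6765, 2012.

[2] L. Boyer and G. Theyssier, *On factor universality in symbolic spaces*, MFCS 2010; arXiv:1004.3458.

[3] M. Delorme, J. Mazoyer, N. Ollinger, and G. Theyssier, *Bulking II: Classifications of cellular automata*, Theoret. Comput. Sci. **412** (2011).

[4] P. Guillon, P.-É. Meunier, and G. Theyssier, *Clandestine simulations in cellular automata*, arXiv:1009.5621, 2010.

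[5] M. Gwóźdź, *No weakly factor-universal cellular automaton*, arXiv:2603.23570, 2026.

[6] G. A. Hedlund, *Endomorphisms and automorphisms of the shift dynamical system*, Math. Systems Theory **3** (1969).

[7] M. Hochman, *A note on universality in multidimensional symbolic dynamics*, Discrete Contin. Dyn. Syst. Ser. S **2** (2009); arXiv:0901.3600.

[8] J. Jalonen and J. Kari, *On the conjugacy problem of cellular automata*, Inform. and Comput. **274** (2020); arXiv:1906.00796.

[9] J. Kari, *Reversibility and surjectivity problems of cellular automata*, J. Comput. System Sci. **48** (1994).

[10] K. H. Kim and F. W. Roush, *On the automorphism groups of subshifts*, Pure Math. Appl. Ser. B **1** (1990).

[11] P. Klingsberg, *A Gray code for compositions*, J. Algorithms **3** (1982).

[12] C. E. Leiserson and J. B. Saxe, *Optimizing synchronous systems*, J. VLSI Comput. Syst. **1** (1983).

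[13] T. Meyerovitch, *Finite entropy for multidimensional cellular automata*, Ergodic Theory Dynam. Systems **28** (2008); arXiv:math/0703167.

[14] V. B. Priezzhev, D. Dhar, A. Dhar, and S. Krishnamurthy, *Eulerian walkers as a model of self-organized criticality*, Phys. Rev. Lett. **77** (1996).

[15] M. Sablik and G. Theyssier, *Topological dynamics of cellular automata: dimension matters*, Theory Comput. Syst. **48** (2011); arXiv:0811.2731.

[16] T. Toffoli and N. Margolus, *Invertible cellular automata: a review*, Physica D **45** (1990).
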